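\documentclass[oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Burgess bounds for short mixed character sums\\
without Vinogradov's mean value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the bound of Heath-Brown and Pierce for
mixed character sums, in its full range and without the factor $q^\ep$.
Vinogradov's mean value theorem is replaced by the triangle inequality, and
the Weil bound is the only result quoted in the proof.
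\end{abstract}

\section{Introduction}

Let $q$ be a prime and let $\chi$ be a non-principal Dirichlet character
modulo $q$. By the P\'olya--Vinogradov inequality, the sum
\[ S(N,H)=\sum_{N<n\le N+H}\chi(n) \]
has cancellation once $H>q^{1/2+\ep}$. Burgess \cite{Bur62}, \cite{Bur63}
lowered this threshold to $q^{1/4+\ep}$ by showing that
\begin{equation}\label{Burgess}
S(N,H)\ll_r H^{1-\frac1r}q^{\frac{r+1}{4r^2}}\log q
\end{equation}
for every positive integer $r$.

Our subject is the mixed sum
\[ S(f;N,H)=\sum_{N<n\le N+H}e(f(n))\chi(n), \]
in which $e(t)=e^{2\pi it}$ and $f$ is a real polynomial of degree at most
$d$. The Burgess method converts such a sum into many shorter ones. Each of
these carries its own polynomial phase, and the problem is to control all
the phases at once.

Linear phases were treated by Burgess \cite{Bur88} and by Friedlander and
Iwaniec \cite{FI}. Enflo \cite{Enf} handled every degree by Weyl
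differencing, and Chang \cite{Cha} obtained a better saving by approximating
the coefficients of the phases. Heath-Brown and Pierce \cite{HBP} then
placed the approximating coefficients on a grid. Summing over the grid led
them to the number $J_{r,d}(X)$ of integer solutions of
\[ x_1^j+\cdots+x_r^j=y_1^j+\cdots+y_r^j\qquad(1\le j\le d) \]
with $1\le x_i,y_i\le X$. Write
\[ D=\frac{d(d+1)}2. \]
Their main result \cite[Theorem 1.3]{HBP} is the estimate (\ref{main})
below, with an additional factor $q^\ep$, under the hypothesis that
\begin{equation}\label{VMT}
J_{r,d}(X)\ll_{r,d,\ep}X^\ep(X^r+X^{2r-D}).
\end{equation}
This is the main conjecture in Vinogradov's mean value theorem. It is
elementary for $d\le2$, and was proved by Wooley \cite{Woo16} for $d=3$ and
by Bourgain, Demeter and Guth \cite{BDG} for $d\ge4$; see also \cite{Woo19}.

Kerr \cite{Ker}, extending an idea of Chamizo \cite{Cham}, found another
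route to the same estimate, in which an integral takes the place of the
grid. The estimate is also recovered by the multi-dimensional method of
Pierce \cite{Pie}. Both arguments still require (\ref{VMT}), so that all the
earlier proofs we know of rest on decoupling or on efficient congruencing.
We shall prove the following theorem with no information about $J_{r,d}(X)$.

\begin{thm}\label{thm_main}
Let $d\ge1$ and $r>D$ be integers. Suppose that $\chi$ is a non-principal
character modulo a prime $q$, and that
$1\le H<q^{\frac12+\frac1{4(r-D)}}$. Then
\begin{equation}\label{main}
\sum_{N<n\le N+H}e(f(n))\chi(n)\ll_r
H^{1-\frac1r}q^{\frac{r+1-D}{4r(r-D)}},
\end{equation}
uniformly in $N$ and in real polynomials $f$ of degree at most $d$.
\end{thm}

The new step is the treatment of the phases in Section \ref{sec_removal}. We
expand the $r$-th power of a short sum, and sort the resulting $r$-tuples
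into classes according to their first $d$ power sums. Every polynomial phase
is constant on each class, and so disappears when we take absolute values.
We then estimate the mean square of each class separately and add up the
norms. The answer involves the sum of the sizes of the classes, which is
just the number of tuples. The earlier arguments involve the sum of the
squares of these sizes, which is $J_{r,d}$. Besides avoiding (\ref{VMT}),
this dispenses with the approximation of coefficients, with partial
summation, and with all Fourier analysis.

The rest of the proof follows known treatments of (\ref{Burgess}). We shift
the variable by products, a device that goes back to Vinogradov and
Karatsuba and is used in \cite{FI} and \cite{Ker}. The ends of the interval
are handled by induction, as in Iwaniec and Kowalski
\cite[Theorem 12.6]{IK}. That no logarithm appears in (\ref{main}) is due to
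an idea of Kerr, Punch and Trudgian \cite{KPT}, who recently removed the
logarithm from (\ref{Burgess}) for $N=0$, $r\ge2$ and
$H\le q^{\frac12+\frac1{4r}}$. Our Lemma \ref{lemma_A} adapts their counting
lemma to an arbitrary interval. All of these steps are proved in full below.

\section{The Burgess method without coefficient approximation}
\label{sec_Burgess}

Fix $d$, $r$ and $f$ as in Theorem \ref{thm_main}. Then $r\ge2$ and $d<r$,
so implied constants may be taken to depend on $r$ alone. Replacing $N$ and
$H$ by their integer parts alters $S(f;N,H)$ by at most one term, and we
therefore suppose that both are integers.

Let $A$ and $K$ be positive integers, to be chosen later, such that
\begin{equation}\label{conditions}
A\le H,\qquad 2AH\le q,\qquad K\le q.
\end{equation}
We put
\[ T(m)=\sup_{\deg g\le d}\left|\sum_{x=1}^K e(g(x))\chi(m+x)\right|, \]
the supremum being over real polynomials $g$, and
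\[ S^*(L)=\sup_{M\in\Z}\ \max_{h\in\Z,\ 1\le h\le L}|S(f;M,h)|. \]
For every positive integer $h$ there is an identity
\[ S(f;N,H)=S(f;N+h,H)+S(f;N,h)-S(f;N+H,h). \]
Taking $h=ax$ and averaging over $1\le a\le A$ and $1\le x\le K$, we obtain
\[ |S(f;N,H)|\le 2S^*(AK)+\frac1{AK}\sum_{a=1}^A\ \sum_{n=N+1}^{N+H}
\left|\sum_{x=1}^K e(f(n+ax))\chi(n+ax)\right|. \]
Since $1\le a<q$, there is a unique $m$ modulo $q$ with $n\equiv am\pmod q$.
We then have $\chi(n+ax)=\chi(a)\chi(m+x)$, while $f(n+ax)$ is a real
polynomial in $x$ of degree at most $d$. The innermost sum is therefore at
most $T(m)$ in absolute value. Hence
\begin{equation}\label{shift}
|S(f;N,H)|\le 2S^*(AK)+\frac1{AK}\sum_{m=1}^q\Acal(m)T(m),
\end{equation}
where
\[ \Acal(m)=\#\{(a,n)\in\Z^2:\ 1\le a\le A,\ N<n\le N+H,\
n\equiv am\ (\mathrm{mod}\ q)\}. \]
These multiplicities are controlled by a lemma whose proof we defer to
Section \ref{sec_lemma_A}.

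\begin{lemma}\label{lemma_A}
If $1\le A\le H$ and $2AH\le q$, then
\[ \sum_{m=1}^q\Acal(m)^{4/3}\ll AH. \]
\end{lemma}

As $r\ge2$ and $\Acal(m)$ is a non-negative integer, we have
$\Acal(m)^{2r/(2r-1)}\le\Acal(m)^{4/3}$. H\"older's inequality now gives
\begin{equation}\label{Holder}
\sum_{m=1}^q\Acal(m)T(m)\ll (AH)^{1-\frac1{2r}}
\left\{\sum_{m=1}^qT(m)^{2r}\right\}^{\frac1{2r}}.
\end{equation}
Theorem \ref{thm_main} will follow from an estimate for the last sum.

\begin{prop}\label{prop_T}
For every integer $K$ with $1\le K\le q$ we have
\[ \sum_{m=1}^qT(m)^{2r}\ll_r K^{r+D}q+K^{2r}q^{1/2}. \]
\end{prop}

Section \ref{sec_complete} supplies the standard facts about complete sums
that we need. The proposition and the theorem are then proved in Section
\ref{sec_removal}.

\section{The complete character sums}\label{sec_complete}

We quote the Weil bound in the following form; see \cite[Theorem 11.23]{IK}.

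\begin{lemma}\label{lemma_Weil}
Suppose that $\chi$ has order $\Delta>1$. If a monic polynomial
$F\in\F_q[X]$ has exactly $k$ distinct roots in $\overline{\F}_q$, and is
not a $\Delta$-th power, then
\[ \left|\sum_{m=1}^q\chi(F(m))\right|\le(k-1)q^{1/2}. \]
\end{lemma}

For $\xbf=(x_1,\ldots,x_r)\in\{1,\ldots,K\}^r$ we write
\[ \chi_\xbf(m)=\chi(m+x_1)\cdots\chi(m+x_r). \]
Call a pair $(\xbf,\ybf)$ of such tuples \emph{good} if some integer occurs
exactly once among its $2r$ entries, and \emph{bad} otherwise.

\begin{lemma}\label{lemma_pairs}
Let $K\le q$. The number of bad pairs is at most $r^{2r}K^r$, and every good
pair satisfies
\[ \left|\sum_{m=1}^q\chi_\xbf(m)\overline{\chi_\ybf(m)}\right|
\le 2rq^{1/2}. \]
\end{lemma}

\begin{proof}
The entries of a bad pair take at most $r$ different values. There are $K^r$
lists of $r$ values, and at most $r^{2r}$ ways to select the $2r$ entries
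from a given list. This proves the first assertion.

For the second, we have $\chi_\xbf(m)\overline{\chi_\ybf(m)}=\chi(F(m))$
with
\[ F(X)=\prod_{i=1}^r(X+x_i)(X+y_i)^{\Delta-1}. \]
The integers $1,\ldots,K$ are distinct modulo $q$. Thus if the pair is good,
$F$ has a root of multiplicity $1$ or $\Delta-1$ in $\F_q$, and is not a
$\Delta$-th power. Lemma \ref{lemma_Weil} then applies with $k\le2r$.
\end{proof}

\section{Removal of the Vinogradov bounds}\label{sec_removal}

To prove Proposition \ref{prop_T}, partition $\{1,\ldots,K\}^r$ into classes
according to the values of the power sums
\[ \sigma_j(\xbf)=x_1^j+\cdots+x_r^j\qquad(1\le j\le d), \]
and let $\Vcal$ be the set of classes. Each $\sigma_j(\xbf)$ is an integer
in $[1,rK^j]$, so that
\begin{equation}\label{classes}
|\Vcal|\le r^dK^D,\qquad\text{while}\qquad\sum_{V\in\Vcal}|V|=K^r.
\end{equation}

If $g(X)=g_0+g_1X+\cdots+g_dX^d$ is a real polynomial, then
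\[ \left(\sum_{x=1}^Ke(g(x))\chi(m+x)\right)^r
=\sum_{\xbf}e\Big(rg_0+\sum_{j=1}^dg_j\sigma_j(\xbf)\Big)\chi_\xbf(m). \]
The exponential on the right has modulus $1$ and is constant on each class.
Taking absolute values, and then the supremum over $g$, we find that
\begin{equation}\label{pointwise}
T(m)^r\le\sum_{V\in\Vcal}|W_V(m)|,\qquad\text{where}\quad
W_V(m)=\sum_{\xbf\in V}\chi_\xbf(m).
\end{equation}

Let $B(V)$ be the number of bad pairs in $V\times V$. We expand $|W_V(m)|^2$
and sum over $m$, using the trivial bound $q$ for the bad pairs and Lemma
\ref{lemma_pairs} for the good ones. This gives
\begin{equation}\label{oneclass}
\sum_{m=1}^q|W_V(m)|^2\le B(V)q+2r|V|^2q^{1/2}.
\end{equation}
By (\ref{pointwise}) and the triangle inequality in $\ell^2$,
\begin{align*}
\left\{\sum_{m=1}^qT(m)^{2r}\right\}^{1/2}
&\le\sum_{V\in\Vcal}\left\{\sum_{m=1}^q|W_V(m)|^2\right\}^{1/2}\\
&\le q^{1/2}\sum_{V\in\Vcal}B(V)^{1/2}
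+(2r)^{1/2}q^{1/4}\sum_{V\in\Vcal}|V|.
\end{align*}
The last sum equals $K^r$. For the sum before it, note that the sets
$V\times V$ are disjoint. Cauchy's inequality, (\ref{classes}) and Lemma
\ref{lemma_pairs} therefore show that
\[ \left(\sum_{V\in\Vcal}B(V)^{1/2}\right)^2
\le|\Vcal|\sum_{V\in\Vcal}B(V)\le r^{2r+d}K^{r+D}. \]
Consequently
\[ \sum_{m=1}^qT(m)^{2r}\le 2r^{2r+d}K^{r+D}q+4rK^{2r}q^{1/2}, \]
which proves Proposition \ref{prop_T}.

\subsection{Proof of Theorem \ref{thm_main}}

Set
\[ K=\left\lceil q^{\frac1{2(r-D)}}\right\rceil,\qquad
E=K^{\frac1{2r}}q^{\frac1{4r}}. \]
Then $K\le q$ and $K^{r-D}\ge q^{1/2}$, so Proposition \ref{prop_T} yields
\begin{equation}\label{moment}
\sum_{m=1}^qT(m)^{2r}\ll_r K^{2r}q^{1/2}.
\end{equation}
We shall show, for a suitable constant $C=C(r)\ge6$, that
\begin{equation}\label{claim}
|S(f;N,H)|\le CEH^{1-\frac1r}
\end{equation}
for all integers $N$ and $H$ with $1\le H\le(qK)^{1/2}$. This implies the
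theorem, since
\[ (qK)^{1/2}\ge q^{\frac12+\frac1{4(r-D)}}\qquad\text{and}\qquad
E\le2q^{\frac{r+1-D}{4r(r-D)}}. \]

We argue by induction on $H$. Suppose first that $H<16K$. From
$K\le2q^{1/2}$ we get $K\le2K^{1/2}q^{1/4}=2E^r$. Thus
$H^{1/r}\le32^{1/r}E\le6E$, and (\ref{claim}) follows from the trivial bound
$|S(f;N,H)|\le H$.

Now suppose that $16K\le H\le(qK)^{1/2}$, and that (\ref{claim}) holds for
all shorter intervals. Choose $A=\lfloor H/(16K)\rfloor$. Then $1\le A\le H$
and $2AH\le H^2/(8K)\le q$, as required in (\ref{conditions}). Since
$AK\le H/16$ and $r\ge2$, the induction hypothesis gives
\[ 2S^*(AK)\le2CE(H/16)^{1-\frac1r}\le\tfrac12CEH^{1-\frac1r}. \]
On the other hand, (\ref{Holder}), (\ref{moment}) and the inequality
$A\ge H/(32K)$ give
\[ \frac1{AK}\sum_{m=1}^q\Acal(m)T(m)
\ll_r A^{-\frac1{2r}}H^{1-\frac1{2r}}q^{\frac1{4r}}
\ll EH^{1-\frac1r}. \]
Inserting these two bounds into (\ref{shift}), we obtain
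\[ |S(f;N,H)|\le\left(\tfrac12C+C_0\right)EH^{1-\frac1r}, \]
where $C_0$ depends only on $r$, and in particular not on $C$. The choice
$C=\max(6,2C_0)$ closes the induction, and Theorem \ref{thm_main} follows.

\subsection{A note on $J_{r,d}$}

The argument above shows where the mean value theorem entered the earlier
proofs. By definition,
\[ J_{r,d}(K)=\sum_{V\in\Vcal}|V|^2. \]
Had we applied Cauchy's inequality directly to (\ref{pointwise}), and only
then used (\ref{oneclass}), we would have found
\[ \sum_{m=1}^qT(m)^{2r}\ll_r K^D\left(K^rq+J_{r,d}(K)q^{1/2}\right), \]
which has the same shape as \cite[Proposition 2.2]{HBP}. That step is
wasteful if the classes have very unequal sizes, and for $r>D$ the bound
(\ref{VMT}) says that the loss is $O(K^\ep)$. Applying Cauchy's inequality
to the bad pairs alone makes the distribution of the sizes irrelevant.

\section{Proof of Lemma \ref{lemma_A}}\label{sec_lemma_A}

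For $N=0$ the lemma is essentially \cite[Lemma 2.2]{KPT}, which builds on
\cite[Lemma 6.2]{BBK}. To allow any $N$ we work with differences of
solutions.

For an integer $t\ge0$, let $R(t)$ be the number of $m\in\{1,\ldots,q\}$
with $\Acal(m)>t$. Each pair $(a,n)$ determines $m$, so $R(0)\le AH$. We
claim that
\begin{equation}\label{level}
R(t)\le3AHt^{-2}\qquad(t\ge1).
\end{equation}

Suppose that $\Acal(m)>t\ge1$, and regard the pairs counted by $\Acal(m)$ as
points of the plane. The difference $(u,v)$ of any two of them satisfies
\[ |u|<A,\qquad|v|<H,\qquad v\equiv um\pmod q. \]
As $H<q$, the equation $u=0$ forces $v=0$. The points thus have distinct
first coordinates, and in particular $t<A\le H$. If $(u',v')$ is another
such difference, then $uv'-u'v$ is divisible by $q$ and has absolute value
less than $2AH\le q$, so it vanishes. Hence all the points lie on one line.

They cut the segment joining the two extreme points into at least $t$
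pieces. The shortest piece provides a difference $(u,v)$ with
\[ 1\le u\le A/t,\qquad|v|\le H/t. \]
There are at most $(A/t)(2H/t+1)\le3AHt^{-2}$ such pairs of integers, and
each of them determines $m$ through the congruence $v\equiv um\pmod q$. This
proves (\ref{level}). Finally,
\[ \sum_{m=1}^q\Acal(m)^{4/3}
=\sum_{t\ge0}\left((t+1)^{4/3}-t^{4/3}\right)R(t)
\ll AH\Big(1+\sum_{t\ge1}t^{-5/3}\Big)\ll AH, \]
and the lemma is proved.

\end{document}
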